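# An Anti-Dynamo Theorem and the Complete Spectrum of Scaling Exponents in the Anisotropic Sectors of Passively Advected Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anisotropic part of the magnetic covariance in the three-dimensional kinematic dynamo problem. The velocity is Gaussian, white in time, isotropic and reflection invariant, with arbitrary spectrum and compressibility. We prove that without forcing a norm of the anisotropic part always decreases, even when the magnetic energy grows exponentially. With forcing, this part reaches a unique stationary state, whose inertial-range limit is the same in whatever order the diffusivity and the velocity cutoffs are removed. For power-law flows of any roughness and compressibility we give all its anomalous exponents and prove which zero modes occur. The leading exponents need not increase with the index of the SO(3) sector, and we find the exact condition under which they do.

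## I. INTRODUCTION

This paper treats two questions about a magnetic field stirred by isotropic turbulence. The first is whether stretching, which can amplify the magnetic energy, can also amplify the anisotropy of the field. The second is which power laws describe the anisotropy that a large-scale forcing leaves at small scales, and how they are ordered.

The field obeys

$$\partial_t\mathbf B=\nabla\times(\mathbf u\times\mathbf B)+\kappa\nabla^2\mathbf B+\mathbf f,\qquad \nabla\cdot\mathbf B=0 .\tag{1.1}$$

The velocity is Gaussian, with zero mean and covariance $\delta(t-t')D^{\alpha\beta}(\mathbf R)$. For its structure function $S=D(0)-D$ we take the general isotropic, reflection-invariant form

$$S^{\alpha\beta}(\mathbf R)=\int(1-\cos\mathbf q\cdot\mathbf R)\left[(\delta^{\alpha\beta}-\hat q^\alpha\hat q^\beta)\,d\nu_s(\mathbf q)+\hat q^\alpha\hat q^\beta\,d\nu_c(\mathbf q)\right].\tag{1.2}$$

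The solenoidal and potential spectra $\nu_s,\nu_c$ are any nonnegative rotation-invariant measures that integrate $\min(1,q^2)$.

Write $r=|\mathbf R|$, $\mathbf n=\mathbf R/r$ and $P=\delta-\mathbf n\mathbf n$. With a suitable unit of time, the scale-invariant flows are

$$S=r^\xi(\mathbf n\mathbf n+\sigma P),\qquad \sigma=\frac{2+\xi-\wp\xi}{2(1+\wp\xi)},\qquad 0<\xi\le2 ,\tag{1.3}$$

where $\wp\in[0,1]$ is the degree of compressibility [1]. Thus $\sigma$ ranges from $1+\xi/2$ (incompressible) to $1/(1+\xi)$ (potential).

The forcing is solenoidal, homogeneous, white in time and independent of $\mathbf u$. Its covariance $F^{\alpha\beta}(\mathbf R)$ is a Schwartz function with arbitrary anisotropy. We take $\langle\mathbf B\rangle=0$ and study

$$C^{\alpha\beta}(\mathbf R,t)=\langle B^\alpha(\mathbf R,t)B^\beta(0,t)\rangle .$$

The isotropic problem goes back to Kazantsev [2] and Vergassola [3]. The flow (1.3) is a dynamo for $\xi>1$, whatever its compressibility [4,5]. Bagnara, Grotto and Maurelli [6] proved bounds in negative Sobolev norms for incompressible flows with $\xi<1$. Their functionals are linear in $C$ and see only its isotropic part.

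For incompressible power-law flows, anisotropic exponents were found by Lanotte and Mazzino [7] and by Antonov, Lanotte and Mazzino [8]. Arad, Biferale and Procaccia [9] obtained them in all SO(3) sectors and concluded that they increase strictly with the sector index $j$. They also argued that, for these flows in a ball, the anisotropic sectors do not grow. Their stability argument assumes that the evolution operator is diagonalizable, and their choice of zero modes assumes continuity in $\xi$. Arponen [10] later studied amplitudes and steady states for incompressible power laws by Mellin transformation.

For compressible power laws, Antonov, Honkonen, Mazzino and Muratore-Ginanneschi [11] obtained the nonperturbative exponents of the symmetric even-$j$ sectors and found that their hierarchy flattens. Odd $j$ is excluded by symmetry in that work.

We add three results.

1. The anisotropic sectors are stable for **every** flow (1.2), at any Reynolds and Prandtl number (Theorem 1). No scale invariance is needed.
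2. The stationary anisotropic covariance has an inertial-range limit that is independent of the regularization, also in the dynamo regime (Theorem 2). This selects the zero modes without a continuity assumption.
3. We complete the compressible spectrum with the odd and antisymmetric families, and determine exactly when the hierarchy in $j$ fails (Theorem 3).

Section II gives the equation for $C$ and two decompositions of it. Section III gives the matrix form of the operator for power-law flows. Stability is proved in Sec. IV, the exponents are treated in Sec. V, and Sec. VI summarizes. Longer calculations are in the appendices.

## II. BASIC EQUATIONS AND TWO DECOMPOSITIONS OF THE COVARIANCE

Gaussian averaging of (1.1) gives $\partial_tC=\hat TC+F$, with

$$(\hat TC)^{\alpha\beta}=\partial_\mu\partial_\nu\left(\Sigma^{\mu\nu}C^{\alpha\beta}-\Sigma^{\alpha\nu}C^{\mu\beta}-\Sigma^{\mu\beta}C^{\alpha\nu}+\Sigma^{\alpha\beta}C^{\mu\nu}\right),\tag{2.1}$$

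$$\Sigma\equiv S+2\kappa\delta=a(r)\,\mathbf n\mathbf n+b(r)P,\qquad \rho\equiv a+2b .$$

Indeed, pairing the velocities at the two points gives (2.1) with $-D$ in place of $\Sigma$. The pairings at a single point, together with diffusion, supply the constant $D(0)+2\kappa\delta$. The covariance is solenoidal in both indices and satisfies $C^{\alpha\beta}(\mathbf R)=C^{\beta\alpha}(-\mathbf R)$.

We assume $\Sigma\ne0$. A dot denotes $\theta=r\partial_r$, and $c,K$ denote positive constants independent of the flow and of $\kappa$. Appendix B shows that every flow (1.2) or (1.3), with any $\kappa\ge0$, satisfies

$$-\rho\le\dot\rho\le2\rho,\qquad \dot b\le2b,\qquad cb\le a\le3b,\qquad \rho(r)\ge c\rho(1)\min(1,r^2).\tag{2.2}$$

The stability estimate uses no other property of the flow.

Since $\hat T$ commutes with rotations, the SO(3) average of $C$ and the remainder evolve separately. **From now on $C$ and $F$ denote the anisotropic remainders.**

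The first decomposition is the familiar one into directional, polarization and helical parts [12]. The Fourier transform of $C$ is a $2\times2$ matrix in the plane normal to $\mathbf k$. We split it into a multiple of the identity, a symmetric traceless part and an antisymmetric part:

$$C=C_U+C_T+C_A,\qquad \widetilde C\equiv C_U-C_T+C_A .\tag{2.3}$$

In physical space $C_T$ is symmetric and traceless, $C_A$ is antisymmetric, and

$$C_U^{\alpha\beta}=(\delta^{\alpha\beta}\nabla^2-\partial^\alpha\partial^\beta)\psi,\qquad 2\nabla^2\psi=\operatorname{tr}C .\tag{2.4}$$

The function $\psi$ is even and has zero spherical mean. It therefore contains only the harmonics $j=2,4,\dots$.

The second decomposition is into the SO(3) blocks of Ref. [9], Secs. II and III. Each even $j\ge2$ carries a symmetric block (subset I) and an antisymmetric block (subset III). Each odd $j\ge3$ carries one symmetric block (subset II). There are no other anisotropic blocks.

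Let $Y$ be a real normalized spherical harmonic of degree $j$, and put $J=j(j+1)$. Let $\mathbf Y$ and $Z$ be its gradient and its traceless Hessian on the unit sphere. Subset I consists of the tensors

$$C=\ell\,Y\mathbf n\mathbf n+s\,(\mathbf n\mathbf Y+\mathbf Y\mathbf n)+\tfrac12p\,YP+\eta Z,\tag{2.5}$$

with amplitudes depending on $r$. The solenoidal conditions are

$$Js=(\theta+2)\ell-p,\qquad (J-2)\eta=2(\theta+3)s+p .\tag{2.6}$$

Hence $\ell$ and $p$ are free and determine $C$.

In subsets II and III one has $n_\alpha C^{\alpha\beta}=s\,(\mathbf n\times\mathbf Y)^\beta$. The single free amplitude $s$ determines the rest through the solenoidal condition.

## III. THE MATRIX REPRESENTATION OF $\hat T$ FOR POWER-LAW FLOWS

Take the flow (1.3) with $\kappa=0$, and amplitudes proportional to $r^\zeta$. Define

$$y=\zeta+\frac{3+\xi}2,\quad h=1-\frac\xi2,\quad G=\sigma(\sigma+\xi-1),\quad \omega_j=\sqrt{\sigma J+(\sigma-\tfrac12)^2}.\tag{3.1}$$

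In subset I we use the variables $\ell$ and $v=p+\sigma\ell$. Appendix A shows that $r^{2-\xi}\hat T$ acts on them by

$$M_{\rm I}=\begin{pmatrix}y^2+2hy+N&-2h\\-2hG&y^2-2hy+N\end{pmatrix},\qquad N=h^2+G-\omega_j^2 .\tag{3.2}$$

The determinant equals $(y^2+N)^2-4h^2(y^2+G)$, which factorizes:

$$\det M_{\rm I}=\left[y^2+G-(\omega_j-h)^2\right]\left[y^2+G-(\omega_j+h)^2\right].\tag{3.3}$$

In the other two subsets the operator multiplies $s$ by

$$M_{\rm II}=y^2-\tfrac14(3-\xi)^2-\sigma(J-2),\qquad M_{\rm III}=y^2-\tfrac14(1+\xi)^2-\sigma J .\tag{3.4}$$

For general radial dependence one replaces $\zeta$ by $\theta$.

## IV. ABSENCE OF AN ANISOTROPIC DYNAMO FOR ARBITRARY SPECTRA

We return to a general $\Sigma$. A colon denotes contraction of both indices. On anisotropic solenoidal tensors with the exchange symmetry of $C$, define Hilbert spaces $H$ and $V$ by

$$(X,C)_H=\int C:(-\nabla^2)^{-1}X\,d^3R,\qquad \|C\|_V^2=\int\rho\,|C|^2\,d^3R .\tag{4.1}$$

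The space $H$ does not depend on the flow. It contains the anisotropic part of any covariance with bounded, integrable spectral density. Let $\mathcal D$ be the subspace of tensors whose Fourier transform is smooth and compactly supported away from $\mathbf k=0$.

Introduce the product

$$(X\times C)_{\alpha\beta}=\epsilon_{\alpha\mu\nu}\epsilon_{\beta\mu'\nu'}X^{\mu\mu'}C^{\nu\nu'} .$$

The scalar $\Sigma:(X\times C)$ is symmetric in its three arguments, and $C\times C=2\operatorname{cof}C$, where cof is the cofactor matrix. Equation (2.1) is a double curl,

$$(\hat TC)^{\alpha\beta}=\epsilon^{\alpha\mu\alpha'}\epsilon^{\beta\nu\beta'}\partial_\mu\partial_\nu(\Sigma\times C)_{\alpha'\beta'} .$$

In Fourier space the double curl multiplies a solenoidal tensor by $-k^2$ and rotates it by $\pi/2$ about $\mathbf k$. This rotation reverses the symmetric traceless part and leaves the other two parts unchanged. Integrating by parts, we obtain

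$$(X,\hat TC)_H=-Q(C,X),\qquad Q(C,X)=\int\Sigma:(C\times\widetilde X)\,d^3R .\tag{4.2}$$

Now set $X=C$. The terms coupling $C_T$ to the other parts cancel, because of the sign in (2.3). The tensor $C_U\times C_A$ is antisymmetric and vanishes against $\Sigma$. What remains is

$$Q(C,C)=2\int\Sigma:\left(\operatorname{cof}C_U-\operatorname{cof}C_T+\operatorname{cof}C_A\right)d^3R .\tag{4.3}$$

The last two terms are nonnegative pointwise. The first is positive after integration, because $\psi$ has only harmonics $j\ge2$. More precisely, Appendix C proves

$$Q(C,C)\ge c\|C\|_V^2,\qquad |Q(C,X)|\le K\|C\|_V\|X\|_V .\tag{4.4}$$

**Theorem 1.** *Take any flow (1.2) or (1.3), any $\kappa\ge0$, and $F=0$. Every initial value in $H$ gives a unique solution that is continuous in $H$ and square integrable in time in $V$. It satisfies*

$$\frac d{dt}\|C\|_H^2\le-2c\int\rho\,|C|^2d^3R,\qquad \lim_{t\to\infty}\|C(t)\|_H=0 .\tag{4.5}$$

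*If $\kappa>0$ and $S$ is smooth, then $C\to0$ locally uniformly in $\mathbf R$. In particular*

$$\langle B^\alpha B^\beta\rangle-\tfrac13\delta^{\alpha\beta}\langle B^2\rangle\to0 .\tag{4.6}$$

*Proof.* By (4.4), the complexification of $Q$ on $V\cap H$ is a densely defined closed form with numerical range in a sector $|\arg z|\le\vartheta<\pi/2$. Such a form generates an analytic contraction semigroup, with $\|\hat Te^{t\hat T}\|\le K/t$ (Ref. [13], Chs. VI and IX). The energy identity $\frac d{dt}\|C\|_H^2=-2Q(C,C)$ gives uniqueness and the inequality.

By (4.4) the adjoint of $\hat T$ has no kernel, so $\hat T$ has dense range. The semigroup tends to zero on this range, and hence on all of $H$.

If $\kappa>0$ then $\rho\ge6\kappa$, so $C$ is square integrable in space and time. On solenoidal tensors, (2.1) has the scalar elliptic principal part $\Sigma^{\mu\nu}\partial_\mu\partial_\nu$. For smooth $S$, the interior parabolic estimate bounds $|C(t)|$ on a ball by the $L^2$ norm of $C$ over a larger ball and the times $(t-1,t)$. That norm tends to zero. ∎

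The limit (4.6) involves no normalization by the energy. It holds even while $\langle B^2\rangle$ grows exponentially.

The choice of $H$ draws on the duality between the magnetic field and its vector potential [14], and on the self-adjoint form of the isotropic equations [2,15]. Rowan [16] used an energy estimate on the two-point function for the passive scalar. The steps particular to the present problem are the cancellation in (4.3) and the positivity that follows from (2.2).

## V. CALCULATION OF THE SCALING EXPONENTS

We first need a stationary state and control of its inertial-range limit. Both follow from (4.4), as shown in Appendix D.

**Theorem 2.** *For each $\Sigma$ there is exactly one $C\in V$ with $\hat TC+F=0$. Every forced solution starting in $H$ converges to it, as a distribution, when $t\to\infty$. If $\Sigma_n\to\Sigma$ pointwise for $r>0$, the corresponding stationary states satisfy*

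$$\int\min(1,r^2)\,|C_n-C|^2\,d^3R\to0 .\tag{5.1}$$

For example, give the flow (1.3) a viscous cutoff, an integral scale and a diffusivity. These can be removed in any order and at any relative rates. The anisotropic covariance always tends to the solution in $V$ of the pure power-law problem, even when the isotropic part has no stationary state.

**Theorem 3.** *Consider this limiting solution.*

*(a) As $r\to0$, its part in sector $j$ is asymptotic to a sum of zero modes and forced terms. The forced terms have exponents $n+2-\xi$ with integer $n\ge j-2$, and may carry logarithms at resonances. The zero modes have exponents*

$$\begin{aligned}
\zeta^{(j)}_{{\rm I}\pm}&=-\frac{3+\xi}2+\sqrt{(\omega_j\pm h)^2-G},&&j=2,4,\dots\\
\zeta^{(j)}_{\rm II}&=-\frac{3+\xi}2+\sqrt{\tfrac14(3-\xi)^2+\sigma(J-2)},&&j=3,5,\dots\\
\zeta^{(j)}_{\rm III}&=-\frac{3+\xi}2+\sqrt{\tfrac14(1+\xi)^2+\sigma J},&&j=2,4,\dots
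\end{aligned}\tag{5.2}$$

*All are real, and each occurs for generic forcing.*

*(b) The smallest zero-mode exponent $\zeta_j$ in sector $j$ is $\zeta^{(j)}_{{\rm I}-}$ for even $j$ and $\zeta^{(j)}_{\rm II}$ for odd $j$. The hierarchy $\zeta_2<\zeta_3<\zeta_4<\cdots$ holds if and only if*

$$\wp<\frac{30-7\xi}{36-24\xi+5\xi^2}.\tag{5.3}$$

*For potential flow and even $k\ge4$, one has $\zeta_k<\zeta_{k-1}$ exactly when $\xi<2/(k+1)$.*

At $\wp=0$, (5.2) reduces to the exponents of Ref. [9]. Subset I is the block treated for compressible flow in Ref. [11]. We derive it again because its factorized form is what allows the comparison in (b).

*Proof of (a).* Both $\sigma$ and $\sigma+\xi-1$ are positive, so $\sqrt G\le\sigma+(\xi-1)/2$. Also $\omega_j^2=(\sigma+\frac12)^2+\sigma(J-2)$. Therefore

$$\sqrt G+h\le\sigma+\tfrac12<\omega_j .\tag{5.4}$$

The roots of (3.3) and (3.4) thus come in real, nonzero pairs $\pm y$. Within a block they are distinct, except at $\xi=2$, where $M_{\rm I}$ is diagonal.

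In each block the stationary equation is a system with constant coefficients in $\ln r$ and source $-r^{2-\xi}F$. A tensor polynomial of degree $n$ contains only sectors $j\le n+2$. The Taylor series of $F$ therefore produces the stated forced terms.

The rest of the solution is a combination of zero modes. A mode with root $y$ contributes $\int_0 r^{2y}\,dr/r$ to $\|C\|_V^2$. Membership in $V$ excludes the negative roots and leaves (5.2).

It remains to show that each positive root occurs. Take the corresponding zero mode and multiply its free amplitudes by a smooth cutoff equal to one near the origin. Rebuild the other amplitudes from the solenoidal conditions.

Near the origin, the divergence of this tensor $C$ and the distribution $\hat TC$ are supported at $\mathbf R=0$ and are homogeneous of degree greater than $-4$. Each is therefore a constant times $\delta(\mathbf R)$. The first constant vanishes because a constant vector has $j=1$. The second vanishes because $\hat TC$ is solenoidal.

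Thus $C\in V$ is the stationary state for the smooth, compactly supported forcing $F=-\hat TC$. The transform of $F$ is $O(k^2)$ at the origin, so a large enough isotropic addition makes it a positive covariance without affecting $C$. The amplitude of the mode is consequently a nonzero linear functional of the forcing.

*Proof of (b).* Expanding the square and using $\omega_j>h$ gives

$$y_{{\rm I}-}^2=\sigma J+\tfrac14-\sigma\xi-h(2\omega_j-h)<\sigma J+\tfrac14 .\tag{5.5}$$

This is below $y_{\rm III}^2$ at the same $j$, and below $y^2_{\rm II}$ at $j+1$. It identifies $\zeta_j$ and shows that every step from even to odd $j$ is an increase.

For the step from odd $k-1$ to even $k$, use

$$y_{\rm II}^2(k-1)+G=\sigma k(k-1)+(\sigma-\tfrac12-h)^2 .$$

It follows that

$$y_{{\rm I}-}^2(k)-y_{\rm II}^2(k-1)=2\left[\sigma k+h(\sigma-\tfrac12)-h\omega_k\right].$$

The quantity $\sigma k+h(\sigma-\frac12)$ is positive. Its square minus $h^2\omega_k^2$ equals $\sigma k\Delta_k$, where

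$$\Delta_k=k(\sigma-h^2)+h(2\sigma-1-h).\tag{5.6}$$

So $\zeta_k-\zeta_{k-1}$ has the sign of $\Delta_k$. Since

$$\sigma-h^2\ge\frac{\xi^2(3-\xi)}{4(1+\xi)}>0,$$

$\Delta_k$ increases with $k$. The whole hierarchy therefore holds exactly when $\Delta_4>0$, which by (1.3) is (5.3). For $\wp=1$,

$$\Delta_k=\frac{\xi(3-\xi)\,[(k+1)\xi-2]}{4(1+\xi)},$$

which gives the last assertion. ∎

The bound (5.3) tends to $5/6$ as $\xi\to0$ and reaches $1$ at $\xi=2/5$. As an example, $\wp=1$ and $\xi=1/4$ give $\zeta_3\approx1.520$ and $\zeta_4\approx1.505$. For potential flow the number of inverted pairs grows without bound as $\xi\to0$.

The forced terms do not hide these inversions. An inversion requires $\sigma<1$, and then (5.2) and (5.5) give $\zeta_j<j-1-\xi/2\le j-\xi$. For generic forcing the zero mode therefore leads in every sector.

## VI. SUMMARY AND CONCLUSIONS

For every isotropic, reflection-invariant Gaussian flow that is white in time, dynamo growth of the covariance is confined to the isotropic sector. One norm decreases on all the other sectors together, for any spectrum, compressibility and diffusivity.

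The same estimate makes the stationary anisotropy insensitive to the way the cutoffs are removed, and it selects the zero modes (5.2). Each family of exponents increases with $j$. The even and odd families interlace precisely under condition (5.3), which includes all incompressible flows. For sufficiently rough and compressible flows, a higher sector decays more slowly toward small scales than the one below it.

The cancellation (4.3) uses three dimensions and reflection invariance. We make no claim about helical flows or about correlation functions of higher order.

## APPENDIX A: THE ACTION OF $\hat T$ ON THE THREE SUBSETS

Write $S=f\delta+g\mathbf R\mathbf R$, with $f=\sigma r^\xi$, $g=\gamma r^{\xi-2}$ and $\gamma=1-\sigma$. Put $f_1=f'/r$ and $f_2=f_1'/r$, and likewise for $g$. Let $w^\beta=R_\alpha C^{\alpha\beta}$, $\phi=\mathbf R\cdot\mathbf w$ and $\tau=\operatorname{tr}C=\nabla\cdot\mathbf w$.

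We use the solenoidal condition and $\partial_\mu R^\mu=\theta+3$ as an operator identity. For symmetric $C$, (2.1) becomes

$$\begin{aligned}(\hat TC)^{\alpha\beta}={}&\nabla^2(fC^{\alpha\beta})-\partial^\alpha(f_1w^\beta)-\partial^\beta(f_1w^\alpha)+\delta^{\alpha\beta}(f_1\tau+f_2\phi)\\&+(\theta+2)\left[(\theta+3)(gC^{\alpha\beta})-g_1(R^\alpha w^\beta+w^\alpha R^\beta)\right]+R^\alpha R^\beta(g_1\tau+g_2\phi).\end{aligned}$$

For antisymmetric $C$ it becomes

$$\begin{aligned}(\hat TC)^{\alpha\beta}={}&\nabla^2(fC^{\alpha\beta})-\partial^\alpha(f_1w^\beta)+\partial^\beta(f_1w^\alpha)\\&+(\theta+4)\left[(\theta+1)(gC^{\alpha\beta})-g_1(R^\alpha w^\beta-w^\alpha R^\beta)\right].\end{aligned}$$

**Subset I.** Contract the first formula with $R_\alpha R_\beta$ and with $\delta_{\alpha\beta}$, using

$$R_\alpha R_\beta\nabla^2(fC^{\alpha\beta})=\nabla^2(f\phi)-2f\tau-4f_1\phi .$$

For amplitudes of degree $\zeta$, put $z=\zeta+\xi$ and omit the common factor $Y$. Then $\phi=r^2\ell$, $\tau=\ell+p$, and

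$$\begin{aligned}r^{2-\xi}\,\mathbf n\mathbf n:\hat TC&=\left[z^2+(1+4h)z+\sigma(2-J)+4h^2+4\gamma h\right]\ell-2h\tau,\\ r^{2-\xi}\operatorname{tr}\hat TC&=\left[z^2+z+\sigma(2-J)-2h\right]\tau-2h\left[\sigma\xi-2\gamma(z+1+h)\right]\ell .\end{aligned}$$

Substitute $\tau=v+\gamma\ell$ and $z=y-\frac12-h$, and subtract $\gamma$ times the first line from the second. The result is (3.2), with $N=h^2-\frac14+\sigma(\xi-J)$.

**Subsets II and III.** Here $\phi=\tau=0$. Contraction with $R_\alpha$ gives, respectively,

$$\nabla^2(f\mathbf w)+(\theta+1)\left[(\theta+2)(g\mathbf w)-(f_1+r^2g_1)\mathbf w\right],$$

$$\nabla^2(f\mathbf w)+(\theta+3)\left[\theta(g\mathbf w)-(f_1+r^2g_1)\mathbf w\right].$$

The Laplacian contributes the factor $(z+1)(z+2)-J$, and the brackets have degree $z-1$. The two multipliers are therefore

$$z^2+(3-\xi)z-\sigma(J-2),\qquad (z+2)(z+1-\xi)-\sigma J,$$

which is (3.4).

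## APPENDIX B: PROOF OF EQ. (2.2)

The inequalities are linear in $\Sigma$, and they hold by inspection for $2\kappa\delta$ and for (1.3). It is therefore enough to treat a single shell $|\mathbf q|=q$.

Put $x=qr$ and $[\varphi]=\int_0^1\varphi(\mu)(1-\cos x\mu)\,d\mu$, and define

$$e=[1]=1-\frac{\sin x}x,\qquad E=\left[\tfrac12(1-\mu^2)\right]=\frac13-\frac{\sin x-x\cos x}{x^3}.$$

Then $\dot E=e-3E$. Angular averaging of (1.2) gives:

| shell | $a$ | $b$ | $\rho$ |
|---|---|---|---|
| solenoidal | $[1-\mu^2]=2E$ | $[\frac12(1+\mu^2)]=e-E$ | $2e$ |
| potential | $[\mu^2]=e-2E$ | $E$ | $e$ |

These functions and their dotted derivatives are $O(\min(1,x^2))$, so (1.2) can be differentiated under the integral.

The identity $\dot e+e=1-\cos x$ proves $\dot\rho\ge-\rho$. For the upper bounds, note that

$$(2-\theta)[\varphi]=\int_0^1 4\varphi(\mu)\sin\frac{x\mu}2\left(\sin\frac{x\mu}2-\frac{x\mu}2\cos\frac{x\mu}2\right)d\mu .$$

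This is nonnegative when $\varphi\ge0$ and $x\le2\pi$. For $x\ge2\pi$ we have directly

$$\begin{aligned}(2-\theta)e&=2+\cos x-\frac{3\sin x}x>0,\\ (2-\theta)E&=\frac23+\frac{\sin x}x-\frac{5(\sin x-x\cos x)}{x^3}\ge\frac23-\frac1x-\frac5{x^2}-\frac5{x^3}>0,\\ (2-\theta)(e-E)&=\frac43+\Big(1-\frac5{x^2}\Big)\cos x-\Big(\frac4x-\frac5{x^3}\Big)\sin x\ge\frac43-\sqrt{1+\frac6{x^2}}>0 .\end{aligned}$$

Hence $\dot\rho\le2\rho$ and $\dot b\le2b$.

For a solenoidal shell, $a\le3b$ follows by comparing the integrands. For a potential shell, $3b-a=5E-e=(2-\theta)E\ge0$. In both cases $a/b$ is continuous and positive, with positive limits at $0$ and $\infty$, so $a\ge cb$. Finally, $e$ is comparable to $\min(1,x^2)$, which gives the last inequality in (2.2).

## APPENDIX C: PROOF OF EQ. (4.4)

Take first $C\in\mathcal D$. By (2.2), the functions $a$, $b$ and $\rho$ are comparable.

### 1. The contributions of $C_A$ and $C_T$

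If $C_A^{\alpha\beta}=\epsilon^{\alpha\beta\mu}A_\mu$, then $\operatorname{cof}C_A=\mathbf A\mathbf A$. Thus

$$\Sigma:\operatorname{cof}C_A\ge\tfrac12\min(a,b)\,|C_A|^2 .$$

For a symmetric traceless matrix, $\operatorname{cof}C_T=C_T^2-\frac12|C_T|^2\delta$ and $|C_T\mathbf n|^2\le\frac23|C_T|^2$. Since $a-b\le\frac23a$,

$$-\Sigma:\operatorname{cof}C_T=\frac a2|C_T|^2-(a-b)|C_T\mathbf n|^2\ge\frac a{18}|C_T|^2 .$$

### 2. The contribution of $C_U$

Different harmonics of $\psi$ contribute separately. For one harmonic $\psi(r)Y$, the tensor (2.4) has the form (2.5) with

$$r^2\ell=2\dot\psi-J\psi,\quad r^2p=2\ddot\psi-J\psi,\quad r^2s=\psi-\dot\psi,\quad r^2\eta=-\psi .\tag{C1}$$

On the unit sphere, $\int|\mathbf Y|^2=J$ and $\int|Z|^2=J(J-2)/2$. The angular integral of $\Sigma:\operatorname{cof}C_U$ is therefore

$$\tfrac14a\left[p^2-J(J-2)\eta^2\right]+b\left[\ell p-Js^2\right].$$

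Its integral over space is

$$I_J=\int_0^\infty\frac{dr}{r^2}\Big\{a\big[\ddot\psi^2-J\psi\ddot\psi+\tfrac J2\psi^2\big]+b\big[4\dot\psi\ddot\psi-2J\psi\ddot\psi-J\dot\psi^2+J(J-1)\psi^2\big]\Big\}.$$

With $\chi=\dot\psi-\psi$, the braces equal

$$a(\ddot\psi-\psi)^2+b(4\chi\dot\chi+2\chi^2)+(J-2)\Big[-\rho\psi\ddot\psi-b\dot\psi^2+\big(\tfrac a2+(J+1)b\big)\psi^2\Big].$$

Integrate the terms $\chi\dot\chi$ and $\psi\ddot\psi$ by parts. There are no boundary terms, because $\psi=O(r^2)$ and $\rho=O(1/r)$ at the origin, and $\psi$ decays rapidly at infinity. We obtain

$$I_J=\int_0^\infty\frac{dr}{r^2}\Big\{a(\ddot\psi-\psi)^2+2(2b-\dot b)\chi^2+(J-2)W\Big\},\tag{C2}$$

$$W=(a+b)\dot\psi^2+(\dot\rho-\rho)\psi\dot\psi+\big(\tfrac a2+(J+1)b\big)\psi^2 .$$

By (2.2), the middle term of (C2) is nonnegative and $|\dot\rho-\rho|\le2\rho$. Since $\rho^2\le(a+b)(a+4b)$,

$$2\rho|\psi\dot\psi|\le\tfrac9{10}(a+b)\dot\psi^2+\tfrac{10}9(a+4b)\psi^2 .$$

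Using $a\le3b$, and then $J\ge6$, we find

$$W\ge\tfrac1{10}(a+b)\dot\psi^2+\big(J-\tfrac{95}{18}\big)b\psi^2\ge\tfrac1{10}\left[(a+b)\dot\psi^2+Jb\psi^2\right].$$

This step is where anisotropy is essential. It follows that

$$I_J\ge c\int_0^\infty\rho\,(\ddot\psi^2+J\dot\psi^2+J^2\psi^2)\,\frac{dr}{r^2}.$$

By (C1), the right side controls the contribution of this harmonic to $\int\rho|C_U|^2d^3R$, uniformly in $j$. Summing over harmonics and using $|C|^2\le3(|C_U|^2+|C_T|^2+|C_A|^2)$ proves the lower bound in (4.4) on $\mathcal D$.

### 3. The upper bound and the extension to $V$

We use the weighted singular integral theorem (Ref. [17], Ch. V). Suppose the product of the averages of $\rho$ and $1/\rho$ is bounded over all balls. Then every Fourier multiplier obeying $|\partial^\alpha m|\le K_\alpha k^{-|\alpha|}$ for all $\alpha$ is bounded on $L^2(\rho\,d^3R)$, with a norm controlled by these bounds.

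By (2.2), $(r/r')^2\le\rho(r)/\rho(r')\le r'/r$ for $r\le r'$. Integration verifies the hypothesis for balls centered at the origin. Any other ball either lies in a centered ball of three times its radius, or has $\rho$ comparable to a constant on it.

The map $X\mapsto\widetilde X$ is thus bounded on $V$, uniformly in the flow. Together with $|\Sigma|\le\rho$, this gives the upper bound.

The same theorem shows that $\mathcal D$ is dense in $V$ and in $V\cap H$. One cuts off low and high wavenumbers smoothly, multiplies by a slowly varying band-limited Schwartz function, and projects back onto the constraints. Both bounds then extend by continuity.

## APPENDIX D: PROOF OF THEOREM 2

Let $\varpi=\min(1,r^2)$. A solenoidal Schwartz tensor has Fourier transform $O(k)$ at the origin, so $(-\nabla^2)^{-1}F$ is bounded and square integrable. The functional $\Lambda(X)=(F,X)_H$ is therefore continuous on $L^2(\varpi)$, and by (2.2) on $V$.

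The Lax–Milgram lemma and (4.4) give a unique $C\in V$ with $Q(C,X)=\Lambda(X)$ for all $X\in V$. Testing on $\mathcal D$ shows that $\hat TC+F$ is a polynomial. It vanishes because $\Sigma\times C\in L^2(1/\rho)$ and $\rho=O(r^2)$ at infinity.

**Approach to the stationary state.** The contribution of the initial data decays by Theorem 1. The forced contribution is

$$C(t)=\frac1{2\pi i}\int_\Gamma e^{zt}(z-\hat T)^{-1}F\,\frac{dz}z .$$

Here $\Gamma$ consists of two rays slightly inside the left half-plane, joined by an arc of radius $1/t$ passing to the right of the origin.

By (4.4), $\|(z-\hat T)^{-1}F\|_V$ is bounded on $\Gamma$, uniformly in $t$. Hence $C(t)$ is bounded in $V$. Also $\partial_tC=e^{t\hat T}F\to0$ in $H$. Every weak limit point of $C(t)$ thus solves the stationary equation, and uniqueness gives convergence.

**Dependence on the flow.** Since $\rho_n(1)\to\rho(1)>0$, the tensors $\sqrt{\rho_n}\,C_n$ are bounded in $L^2$. Along a subsequence they converge weakly, to $\sqrt\rho\,C_*$ say. The functions $\varpi/\rho_n$ are uniformly bounded and converge pointwise, so $C_n\rightharpoonup C_*$ in $L^2(\varpi)$. In particular $C_*\in V$.

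For $X\in\mathcal D$, the tensors $(\Sigma_n\times\widetilde X)/\sqrt{\rho_n}$ converge in $L^2$ by dominated convergence. Hence $Q(C_*,X)=\Lambda(X)$. By uniqueness $C_*=C$, and the whole sequence converges weakly.

The tilde map is bounded on $L^2(\varpi)$ and uniformly bounded on $V_n$, so also $\sqrt{\rho_n}\,\widetilde C_n\rightharpoonup\sqrt\rho\,\widetilde C$. For $X\in\mathcal D$ we therefore have

$$c\|C_n-X\|_{V_n}^2\le\Lambda(C_n-X)-Q_n(X,C_n-X)\longrightarrow Q(C-X,C-X)\le K\|C-X\|_V^2 .$$

Letting $X\to C$ in $V$ proves (5.1).
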